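\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\name[1]{\textsc{#1}}
\newcommand\norm[1]{\left|#1\right|}
\newcommand\rnorm[1]{\left\|#1\right\|}
\newcommand\scp[2]{#1\langle#2\rangle}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\loc{{\mathcal O}}
\newcommand\maxim{\mathfrak m}
\newcommand\pq{\mathfrak q}
\newcommand\infi{\mathfrak i}
\newcommand\eps{\varepsilon}
\newcommand\DD{\mathbf D}
\newcommand\aff{\operatorname{Sp}}
\newcommand\anDlang{\mathcal L_{\mathrm{an}}^{\mathbf D}}
\newcommand\anHlang{\mathcal L_{\mathrm{an}}^{\mathbf D,h}}
\newcommand\step[1]{\par\smallskip\noindent\emph{Step #1}.\ }

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
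\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Henselian Depth of Subanalytic Sets]{The Henselian Depth of
Subanalytic Sets in Rigid Analytic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed complete non-archimedean field of any
characteristic. \name{Gardener} and \name{Schoutens} asserted that every
subanalytic subset of a $K$-affinoid variety is $\DD$-semianalytic.
\name{Cluckers} and \name{Lipshitz} disproved this, and recovered
Quantifier Elimination by adjoining henselian functions. We determine
exactly how deeply these functions must be nested. On a reduced affinoid
variety of dimension $n$, the optimal depth is $0$ for $n\le2$, it is $1$
for $n=3$, and it is $n-3$ for $n\ge4$. For subsets of dimension at most
$k<n$, the same formula holds with $k+1$ in place of $n$.

In particular, the original assertion is true precisely for the varieties
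of dimension at most two, and it is true for subanalytic curves in any
variety. We also show that henselian functions of bounded degree never
suffice in dimension three, whereas all henselian functions can be traded,
in every dimension, for a single existential quantifier.
\end{abstract}

\maketitle

\section{Introduction}

The projection of a set given by inequalities between analytic functions
need not admit a description of the same kind. Such projections are called
\emph{subanalytic}, and the first problem in their study is to describe
them without quantifiers. Over the real and the $p$-adic numbers,
\name{Denef} and \name{van den Dries} \cite{DvdD} achieved this by allowing
divisions. Now let $K$ be algebraically closed and complete for a
non-trivial non-archimedean norm, with valuation ring $R$, and let
$\DD(a,b)$ be $a/b$ if $\norm a\le\norm b\ne0$, and $0$ otherwise.
Elimination theorems over $K$ were found by \name{Lipshitz} \cite{Lip} for
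the separated power series and by \name{Schoutens} \cite{Sch} for the
overconvergent ones (see also \cite{Mar}). The strictly convergent series
of rigid analytic geometry lie between these two classes. For them,
\name{Lipshitz} and \name{Robinson} \cite{LRAst} proved that the complement
of a subanalytic set is subanalytic.

The main theorem of \name{Gardener} and \name{Schoutens}
\cite[Theorem 3.12]{GS} asserts more: every subanalytic subset of a reduced
affinoid variety is \emph{$\DD$-semianalytic}, that is, given by
inequalities between compositions of $\DD$ and strictly convergent series.
This is not correct as it stands. \name{Lipshitz} and \name{Robinson}
\cite{LRFlat} gave a counterexample to the Flattening Theorem used in the
proof, and \name{Cluckers} and \name{Lipshitz} \cite[Theorem 4.3]{CL}
disproved the statement itself. The latter authors also found a remedy.
For $P=c_0+\dots+c_mT^m\in R[T]$ and $b\in R$ with
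$\norm{P(b)}<1=\norm{P'(b)}$, let $h_m(c_0,\dots,c_m,b)$ be the unique root
$s$ of $P$ with $\norm{s-b}<1$, and let $h_m$ be zero at all other points.
Once these \emph{henselian functions} are adjoined, quantifiers can be
eliminated \cite[Theorem 4.2]{CL}. A geometric counterpart is due to
\name{Ducros} \cite{Du1,Du2}, who flattens maps and describes their images
by alternating blowing ups with quasi-\'etale maps. For local flattening
in the absence of boundary, \name{Ferreira--Filoramo} \cite{FF} removes the
quasi-\'etale maps.

As far as we know, these works decide neither for which varieties the
statement of \cite{GS} is true, nor how many rounds of henselian functions
are needed when it fails. We answer both questions. The \emph{depth} of a
subanalytic set is the least $r$ such that the set has a quantifier-free
description in which henselian functions are nested at most $r$ deep. No
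restriction is placed on their number or their degrees, or on the use of
$\DD$ and of power series. Thus depth zero means $\DD$-semianalytic. Put
\[
\delta(n)=\begin{cases}
0&\text{if $n\le2$,}\\
1&\text{if $n=3$,}\\
n-3&\text{if $n\ge4$.}
\end{cases}
\]

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a reduced affinoid variety of dimension $n\ge0$, and let
$k\ge0$. The largest depth of a subanalytic subset of $X$ of dimension at
most $k$ is exactly $\delta(\min(n,k+1))$. In particular, all subanalytic
subsets of $X$ are $\DD$-semianalytic if, and only if, $n\le2$.
\end{theorem}

For the upper bound we follow a point with coordinates in an elementary
extension of $K$. Every round of henselian functions which fails to
produce a henselian field raises a certain transcendence degree. When this
degree comes close to $n$, the local rings at the point have dimension at
most two. We can then show that, after blowing up, a function on an
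\'etale cover is a unit times a function on the base, so that further
rounds give no new information. This descent argument occupies
Section~\ref{s:descent}. Section~\ref{s:sub} contains the upper bound and
two complements: subanalytic subsets of a smooth surface can be described
without any division, and every subanalytic subset of $X$ is a one-to-one
projection of a $\DD$-semianalytic subset of $X\times R$. In
Section~\ref{s:opt} we construct images of affinoid maps which attain the
bound, and show that the degrees of the henselian functions cannot be
bounded. These examples rest on a transcendence statement, whose proof is
deferred to Section~\ref{s:free}.

\begin{remark}
We use the elimination theorem of \cite{CL} and the dimension theory of
\cite{LRDim}, both recalled in Section~\ref{s:sub}, but no result of
\cite{GS}. We claim no novelty for the existence of a set of positive
depth in $R^3$. That is due to \cite{CL}, as is the idea of combining a
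henselian function with a series which is not overconvergent. The use of
functions without analytic continuation goes back to \cite{LRFlat}.
\end{remark}

\begin{remark}
The characteristics of $K$ and of its residue field are arbitrary.
Resolution of singularities is needed only for excellent schemes of
dimension at most two, where it is a theorem of \name{Lipman}
\cite{Lipman}.
\end{remark}

\section{Rigid Analytic Descent}\label{s:descent}

We use the basic theory of affinoid algebras \cite{BGR}, including their
excellence \cite{Ki}. Let $\bar K$ be the residue field of $K$, and fix
$\varpi\in K$ with $0<\norm\varpi<1$. A \emph{$\DD$-term} is a composition
of $\DD$ and of strictly convergent series over $R$.

\begin{definition}[Analytic Fields]
Equip the valued field $K$ with all functions $R^m\to R$ given by strictly
convergent series over $R$. Let $M$ be an elementary extension, saturated
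in a cardinal larger than the size of the language, and let $\loc$ be its
valuation ring. The valuation ring $V=\loc[1/\varpi]$ has as maximal ideal
the set $\infi$ of \emph{infinitesimals}, that is, of all $c$ with
$\norm c<\norm\eps$ for every $\eps\in K^\times$. For $c\in V$ put
\[
\rnorm c=\inf\{\,\norm\eps : \eps\in K,\ \norm c\le\norm\eps\,\}.
\]
The field $\kappa=V/\infi$ inherits both the valuation $\norm{\,\cdot\,}$
and the real absolute value $\rnorm{\,\cdot\,}$, and it is complete by
saturation. Put $W=\{c\in V:\rnorm c\le1\}$. Then $\loc\subset W\subset V$,
and the maximal ideal of $W$ is the union of the $\eps\loc$ with
$\eps\in K$ and $\norm\eps<1$.

For a field $K\subset F\subset M$, denote by $\loc_F$, $W_F$ and $V_F$ the
intersections of these rings with $F$. Let $\tilde F$ be the residue field
of $W_F$, valued by the image of $\loc_F$, and let $d(F)$ be its
transcendence degree over $\bar K$. The image of $c\in W_F$ in $\tilde F$
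is written $\tilde c$. We regard $F$ as a valued field by means of
$\loc_F$, so that $F$ is henselian if, and only if, both $W_F$ and
$\tilde F$ are.

We call $F$ \emph{analytic} if $f(b)\in F$ for every $f\in\scp RS$ and
every tuple $b$ in $\loc_F$. Here and below, $S$ is a tuple of variables
of the appropriate length. The smallest analytic field containing a field
$L$ is denoted by $\gen L$. An \emph{analytic embedding} is an embedding
$\iota\colon F\to M$ of valued fields over $K$ such that
$\iota f(b)=f(\iota b)$ for all such $f$ and $b$. A \emph{Hensel root}
over $F$ is a value of some $h_m$ at a tuple in $\loc_F$. By the local
structure of \'etale algebras, the Hensel roots generate the henselization
$F^h$ of $F$ in $M$.
\end{definition}

\begin{lemma}\label{hensel}
Let $F$ be an analytic field.
\begin{enumerate}
\item\label{h1} For each $m$, there is a $\DD$-term in $\gamma$ and the
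coefficients of a polynomial $P$ of degree at most $m$ which, whenever
$\norm{P(\gamma)}\le\norm\varpi$ and $\norm{P'(\gamma)}=1$, gives the root
$s$ of $P$ with $\norm{s-\gamma}<1$.
\item\label{h2} The rings $W_F$ and $V_F$ are henselian. Hence $F$ is
henselian if $\tilde F$ is.
\item\label{h3} A Hensel root $s$ over $F$ with $\tilde s\in\tilde F$
belongs to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps\in K$ with $\norm\eps<1$, the equation
$1+Z+\eps\sum_{i=2}^mC_iZ^i=0$ has a solution in
$\scp R{C_2,\dots,C_m}$, by successive approximation. The substitution
$s=\gamma+ZP(\gamma)/P'(\gamma)$ reduces \eqref{h1} to this equation with
$\eps=\varpi$. The equation also shows that $1+Z+\sum_{i\ge2}c_iZ^i$ has a
root in $\loc_F$ whenever the $c_i$ lie in the maximal ideal of $W_F$.
This is one of the criteria for $W_F$ to be henselian
\cite[Theorem 4.1.3]{EP}, and then so is its coarsening $V_F$. In
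\eqref{h3}, either $s=0$, or $\tilde s$ is a simple root of the reduction
of the defining polynomial. In the latter case it lifts to a root in
$W_F$, which equals $s$ by uniqueness.
\end{proof}

Both bounds will be obtained by constructing analytic embeddings with the
following criterion.

\begin{lemma}\label{generate}
Let $K\subset L\subset M$ be a field and $\iota\colon L\to M$ an embedding
of valued fields over $K$. Suppose that for every $f\in\scp RS$ and every
tuple $b$ in $\loc_L$, there are $c\in L$, a strictly convergent series $g$
over $K$ and a tuple $b'$ in $\loc_L$ such that
\begin{equation}\label{factor}
f(b)=c\,g(b'),\qquad f(\iota b)=\iota(c)\,g(\iota b'),\qquad
g(b')\notin\infi.
\end{equation}
Then $\widetilde{\gen L}=\tilde L$, and $\iota$ extends to an analytic
embedding of $\gen L$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of all these values $f(b)$. Given
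\eqref{factor}, choose $\eps\in K^\times$ with $\norm\eps\le\norm{g(b')}$
and write $g=P+\eps\varpi g_1$, where $P$ is a polynomial and $g_1$ has
coefficients in $R$. Then $\eps/P(b')\in\loc_L$, and with $c'=cP(b')\in L$
we have
\[
f(b)=c'\Bigl(1+\varpi\,\frac{\eps}{P(b')}\,g_1(b')\Bigr)
\in c'(1+\varpi\mathcal R).
\]
The same computation gives $\norm{f(\iota b)}=\norm{\iota c'}$. By the
geometric series, $1+\varpi\mathcal R$ is a group. Therefore a quotient of
two elements of $\mathcal R$ lies in $\mathcal R$ as soon as it lies in
$\loc$. As $\mathcal R$ is closed under strictly convergent series over
$R$, it is the valuation ring of $\gen L$. The first claim follows from
$\mathcal R=\loc_L+\varpi\mathcal R$. The equalities
$\norm{f(b)}=\norm{c'}$ and $\norm{f(\iota b)}=\norm{\iota c'}$ show that
$f(b)\mapsto f(\iota b)$ is well defined and injective, and respects the
valuation. It extends $\iota$ and commutes with power series.
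\end{proof}

\begin{remark}\label{noinf}
If $\gen L$ contains no non-zero infinitesimal, then \eqref{factor} holds
for the identity map, with $c=0$ or $c=1$. Hence
$\widetilde{\gen L}=\tilde L$ in that case.
\end{remark}

\begin{definition}[Points and Germs]
Let $X=\aff A$ be a closed subvariety of $R^N$, and let $X(M)$ be the set
of solutions of its equations in $\loc^N$. A point $a\in X(M)$ gives an
evaluation map $A\to V$. Composing $A\to\kappa$ with $\norm{\,\cdot\,}$ and
with $\rnorm{\,\cdot\,}$, we obtain two points $x$ and $\eta$ of the adic
space of $X$. We call $x$ the \emph{centre} of $a$. The point $\eta$ is the
rank one generization of $x$. Recall from \cite[\S1.1]{Hu} that the adic
space is spectral, and that all generizations of $x$ have the same support
in the algebra of any affinoid neighbourhood of $x$.

A rational subdomain contains $x$ precisely when it contains $a$. Hence
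germs in $\loc_{X,x}$ can be evaluated at $a$, and a germ is a unit
precisely when its value is not infinitesimal. Evaluation is compatible
with maps of affinoid varieties, since identities between analytic
functions transfer from $K$ to $M$.
\end{definition}

The next lemma collects standard facts in the form in which we need them.

\begin{lemma}\label{local}
Suppose that $d$ elements of $A$ take values at $a$ in $\loc$ whose images
in $\tilde M$ are algebraically independent over $\bar K$. Let $z$ be $x$ or
$\eta$, let $\aff B$ be a rational neighbourhood of $z$, and let
$\pq\subset B$ be the support of $z$. Then $\loc_{X,z}$ is Noetherian and
faithfully flat over $B_\pq$, and both rings have dimension at most
$\dim X-d$. They are regular if $X$ is smooth.
\end{lemma}

\begin{proof}
The ring $B/\pq$ is finite over some $\scp K{S_1,\dots,S_e}$ with
$e=\dim B/\pq$. The field $K(S_1,\dots,S_e)$ is dense, for
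$\rnorm{\,\cdot\,}$, in the fraction field of this Tate algebra. Hence
$d\le e$ and $\dim B_\pq\le\dim X-d$. The transition maps
$B_\pq\to B'_{\pq'}$ for smaller neighbourhoods are flat with reduced closed
fibre. The dimensions are therefore eventually constant, and from then on
the closed fibres are fields. By \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA},
the limit is Noetherian and flat over each $B_\pq$. Its maximal ideal is
generated by $\pq$ for all small neighbourhoods, which gives the remaining
claims.
\end{proof}

For a tuple $b$ in $\loc$, let $A_b=\{f(b):f\in\scp KS\}\subset V$. This is
an affinoid algebra without zero divisors. If $F$ is analytic, then $V_F$
is the directed union of the $A_b$ with $b$ in $\loc_F$. We write
$\dim F\le n$ if those of dimension at most $n$ are cofinal. By
Lemma~\ref{local}, this implies $d(F)\le n$.

\begin{lemma}\label{dim}
If $c\in\loc$ is algebraic over the fraction field of $A_b$, then
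$\dim A_{b,c}\le\dim A_b$.
\end{lemma}

\begin{proof}
Let $g\in A_b$ be the non-zero leading coefficient of an equation for $c$.
The map $\aff A_{b,c}\to\aff A_b$ has finite fibres where $g\ne0$. So a
maximal ideal of $A_{b,c}$ which avoids $g$ has height at most $\dim A_b$.
Such an ideal exists, and all maximal ideals of $A_{b,c}$ have the same
height.
\end{proof}

\begin{lemma}[Descent Lemma]\label{descent}
Let $\pi\colon X'\to X$ be a finite \'etale Galois cover of affinoid
varieties with group $G$. Let $x'$ be an adic point of $X'$ whose rank one
generization $\eta'$ is fixed by $G$, and put $x=\pi(x')$. Let
$\varphi\in\loc_{X',x'}$. If the ideal $\varphi\loc_{X',\eta'}$ is
$G$-stable, then $\varphi$ is the product of an element of $\loc_{X,x}$ and
a unit of $\loc_{X',x'}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be defined on a rational neighbourhood $U_0$ of $x'$. For
$\sigma\in G$, the conjugate $\varphi_\sigma=\varphi\circ\sigma^{-1}$ is
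defined on $\sigma U_0$. Let $Z_\sigma$ be the closed analytic subset of
$U_0\cap\sigma U_0$ on which $\varphi$ and $\varphi_\sigma$ generate
different ideals. It does not contain $\eta'$, and hence it contains no
generization of $x'$. These generizations form the intersection of all
rational neighbourhoods of $x'$. By compactness of the constructible
topology, there is such a neighbourhood $U\subset U_0$ which meets no
$Z_\sigma$.

The ideals $(\varphi_\sigma)$ on the $\sigma U$ therefore glue to a
$G$-stable coherent ideal on $\bigcup_\sigma\sigma U=\pi^{-1}(\pi(U))$. As
$\pi$ is open, we can choose a rational neighbourhood $\aff B$ of $x$ in
$\pi(U)$. On its preimage $\aff B'$, our sheaf is given by a $G$-stable
ideal of $B'$. By Galois descent, this ideal is generated by elements of
$B$. In the local ring $\loc_{X',x'}$ these elements generate the principal
ideal $(\varphi)$, so one of them generates it.
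\end{proof}

\begin{theorem}[Extension Theorem]\label{extend}
Let $F$ be an analytic field with $d=d(F)$ finite. Suppose that either
\begin{enumerate}
\item\label{e1} $\dim F\le d+1$, or
\item\label{e2} $\dim F\le d+2$ and $F$ contains a non-zero infinitesimal.
\end{enumerate}
Then every analytic embedding $\iota\colon F\to M$ extends to an analytic
embedding of a henselian analytic field.
\end{theorem}

\begin{proof}
\step1
Let $E\subset M$ be the maximal extension of $F$ which is unramified for
the henselian valuation ring $V_F$. The residue field of $V_E$ is separably
closed, and so is $\tilde E$. Extend $\iota$ to an embedding of valued
fields $E\to M$, which is possible because $M$ is algebraically closed. It
suffices to verify \eqref{factor} for $L=E$. Indeed, $\iota$ then extends to
$\gen E$, and this field is henselian by Lemma~\ref{hensel}\eqref{h2},
since $\widetilde{\gen E}=\tilde E$.

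So fix $f\in\scp RS$ and a tuple $b$ in $\loc_E$. Let $E_0\subset E$ be a
finite Galois extension of $F$ containing $b$, with group $G$. Then
$V_{E_0}$ is a finite \'etale Galois $V_F$-algebra. It is therefore of the
form $A'\otimes_AV_F$, for some $A=A_e\subset V_F$ and some finite \'etale
Galois $A$-algebra $A'$ with group $G$. After enlarging $A$, we may assume
that $b$ comes from a tuple $\beta$ in $A'$, and that $A$ contains lifts to
$\loc_F$ of a transcendence basis of $\tilde F$. In case \eqref{e2} we also
let $A$ contain a non-zero infinitesimal. Finally, we may assume that
$\dim A$ is at most $d+1$ in case \eqref{e1}, and at most $d+2$ in case
\eqref{e2}.

\step2
By a \emph{model} we mean a smooth affinoid variety $X$ over $\aff A$, with
$\dim X\le\dim A$, together with a point $a\in X(M)$ which lies above $e$
and has coordinates in $F$. Let us show that models exist. By
Lemma~\ref{local}, the localization of $A$ at $A\cap\infi$ has dimension at
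most two, so its spectrum has a resolution of singularities \cite{Lipman}.
The valuation ring $V\cap\operatorname{Frac}A$ has a centre on the
resolution. Since the regular locus of a finitely generated $A$-algebra is
open, we obtain a regular algebra
$A[T]/I\subset V\cap\operatorname{Frac}A$, with $T$ a finite tuple. Scale
the generators so that they lie in $\loc$. Then $\aff(\scp AT/(I))$ is a
model, because its completed local rings are completed local rings of
$A[T]/I$.

For any model, let $X'\to X$ be the pull-back of $\aff A'\to\aff A$.
Evaluation at $a$ and the map $A'\to V_{E_0}$ define a $G$-equivariant
homomorphism
\[
\alpha\colon\Gamma(X',\loc_{X'})=\Gamma(X,\loc_X)\otimes_AA'\to V_{E_0}.
\]
Choose coordinates on $X'$ consisting of those of $X$ and of sufficiently
small generators of $A'$ over $A$. The equations of $X'$ are polynomial in
the latter. Hence $\alpha$ is evaluation at a point $a'\in X'(M)$. Since
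$\iota$ is analytic on $F$, the same argument shows that $\iota\alpha$ is
evaluation at $\iota a'$. In particular, $a'$ and $\iota a'$ have the same
centre $x'$, which lies above the centre $x$ of $a$.

As $W_F$ is henselian, $\rnorm{\,\cdot\,}$ is $G$-invariant on $V_{E_0}$.
Thus $G$ fixes the rank one generization $\eta'$ of $x'$. By
Lemma~\ref{local}, the ring $\mathcal S=\loc_{X',\eta'}$ is regular, of
dimension at most one in case \eqref{e1} and at most two in case
\eqref{e2}.

\step3
Put $\varphi=f(\beta)\in\loc_{X',x'}$. We claim that, on a suitable model,
\begin{equation}\label{cw}
\varphi=c\,w,\qquad\text{with $c\in\loc_{X,x}$ and $w$ a unit of
$\loc_{X',x'}$.}
\end{equation}
For a non-zero ideal $J$ in a regular local ring of dimension at most two,
let $\ell(J)$ be the colength of the ideal obtained on dividing $J$ by the
greatest common divisor of its elements. This number is finite, and it is
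zero precisely when $J$ is principal. It is preserved by a flat local
extension whose closed fibre is a field. If it is positive, then it drops
on passing to the local ring at any point of the exceptional divisor in the
blowing up of the closed point \cite[\S14.3]{HS}.

We may assume that $\varphi\ne0$. Let $J\subset\mathcal S$ be generated by
the conjugates of $\varphi$, and induct on $\ell(J)$. If $J$ is principal,
then it is generated by one of these conjugates and hence, being
$G$-stable, by $\varphi$. In this case Lemma~\ref{descent} gives \eqref{cw}.
Otherwise $\dim\mathcal S=2$ and we are in case \eqref{e2}. The
infinitesimal in $A$ is a non-zero non-unit of $\loc_{X,x}$, so that this
regular ring has dimension one or two. Choose a regular system of
parameters in it. After shrinking $X$ around $x$, these parameters are
functions on $X$ which define a smooth subvariety $Z$, of codimension
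$\dim\loc_{X,x}$. Let $Z'$ be its preimage in $X'$.

Suppose first that there is one parameter $\tau$. Write
$\varphi=\tau^i\varphi_1$, with $\varphi_1$ not divisible by $\tau$ in
$\loc_{X',x'}$. The ring $\loc_{Z',\eta'}=\mathcal S/\tau\mathcal S$ is a
discrete valuation ring, so all its ideals are $G$-stable. By
Lemma~\ref{descent} for $Z'\to Z$, the non-zero image of $\varphi_1$ in
$\loc_{Z',x'}$ is a unit times an element of the field $\loc_{Z,x}$.
Therefore $\varphi_1$ is a unit, and \eqref{cw} holds.

Suppose next that there are two parameters $\tau_1,\tau_2$. Then
$\loc_{Z',\eta'}$ is regular of dimension zero, so they generate the maximal
ideal of $\mathcal S$ as well. They do not both vanish at $a$, because of
the infinitesimal in $A$. Say
$\norm{\tau_2(a)}\le\norm{\tau_1(a)}\ne0$. The chart
\[
X_1=\{\tau_1T=\tau_2\}\subset X\times R
\]
of the blowing up of $Z$, with the point $(a,\tau_2(a)/\tau_1(a))$, is a new
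model. Let $\mathcal S_1$ be the ring which takes the place of
$\mathcal S$. Choose a rational neighbourhood $\aff B$ of $\eta'$ on which
all conjugates of $\varphi$ are defined, and let $\pq\subset B$ be the
support of $\eta'$. By faithful flatness, $\tau_1$ and $\tau_2$ generate
$\pq B_\pq$, and $\ell(J)$ can be computed in $B_\pq$. Let $Q$ be the local
ring of $B[T]/(\tau_1T-\tau_2)$ dominated by $\mathcal S_1$. Analytification
and restriction to affinoid subdomains are flat and preserve reducedness,
so $Q\to\mathcal S_1$ is flat with reduced closed fibre. If $\dim Q=1$, then
$J\mathcal S_1$ is principal. If $\dim Q=2$, then the closed fibre is a
field, because $\dim\mathcal S_1\le2$. In both cases
$\ell(J\mathcal S_1)<\ell(J)$, and the claim follows by induction.

\step4
Evaluating \eqref{cw} at $a'$ and at $\iota a'$ gives
\[
f(b)=c(a)\,w(a'),\qquad f(\iota b)=c(\iota a)\,w(\iota a').
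\]
Here $c(a)\in F$ and $c(\iota a)=\iota c(a)$, since $F$ and $\iota$ are
analytic. On a rational neighbourhood $\{\norm{p_i}\le\norm{p_0}\}$ of $x'$,
the unit $w$ is a strictly convergent series $g$ in the coordinates of $X'$
and the quotients $p_i/p_0$. By Step~2, the values of these arguments at
$a'$ form a tuple $b'$ in $\loc_E$, and their values at $\iota a'$ form the
tuple $\iota b'$. This proves \eqref{factor}.
\end{proof}

\section{Subanalytic Sets}\label{s:sub}

\begin{definition}
Let $X\subset R^N$ be a reduced affinoid variety. A subset of $X$ is
\emph{semianalytic} if it is a finite Boolean combination of sets
$\{\norm f\le\norm g\}$, with $f$ and $g$ analytic on $X$. It is
\emph{subanalytic} if it is the projection of a semianalytic subset of some
$X\times R^m$.

The language $\anDlang$ has symbols for the strictly convergent series over
$R$, for $\DD$ and for the relation $\norm x\le\norm y$. Adding the $h_m$
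gives the language $\anHlang$. Variables and constants have \emph{depth}
zero. The depth of any other term is the largest depth of its arguments,
increased by one if its outermost symbol is some $h_m$. The depth of a set
is the least $r$ such that it is defined by a quantifier-free formula whose
terms have depth at most $r$.

The graphs of $\DD$ and $h_m$ are quantifier-free definable in the language
of valued fields, so a set of finite depth is subanalytic. The components of
a map of affinoid varieties have the form $\DD(f,c)$, with $f\in\scp RS$ and
$c\in R$. Hence taking preimages does not raise the depth, and the depth
does not depend on the embedding of $X$.
\end{definition}

We need two results from the literature.

\begin{theorem}[{Cluckers--Lipshitz \cite[Theorem 4.2]{CL}}]\label{CL}
The structure $R$ has Quantifier Elimination in the language $\anHlang$.
\end{theorem}

The valuation ring of a henselian analytic field is an
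$\anHlang$-substructure of $\loc$, and an analytic embedding of such a field
commutes with the $h_m$. Consequently, \emph{an analytic embedding of a
henselian analytic field preserves all formulae}.\footnote{The theorem in
\cite{CL} is also stated with symbols for the solutions of henselian systems
of analytic equations. That version has the same consequence. To see that a
henselian analytic field contains such solutions, solve a polynomial system
congruent to the given one modulo $\varpi$, and correct the result by a
strictly convergent series as in Lemma~\ref{hensel}.}

\begin{theorem}[{Lipshitz--Robinson \cite{LRDim}}]\label{LR}
A subanalytic set is a finite union of subanalytic $K$-analytic manifolds.
The largest of their dimensions depends only on the set, and is called its
dimension. It does not increase under maps of affinoid varieties.
\end{theorem}

We can now prove the upper bound in the Main Theorem.

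\begin{theorem}[Quantifier Elimination with Bounded Depth]\label{upper}
A subanalytic set $\Sigma$ of dimension at most $k$, in a reduced affinoid
variety $X$ of dimension $n$, has depth at most $\delta(\min(n,k+1))$.
\end{theorem}

\begin{proof}
\step1
For $a\in X(M)$, define analytic fields $F_j=F_j(a)$ by
\begin{equation}\label{tower}
F_0=\gen{K(a)},\qquad F_{j+1}=\gen{F_j^h}.
\end{equation}
The valuation ring of $F_j$ consists of the values at $a$ of the terms of
depth at most $j$. Given finitely many such terms, list after $a$ the values
of all their subterms, innermost first. Each new entry is algebraic over the
fraction field of the algebra $A_b$ of the preceding entries. By
Lemma~\ref{dim} it follows that $\dim F_j\le n$, and hence that
$d_j=d(F_j)\le n$.

\step2
Put $r=\delta(n)$. We show that every analytic embedding of $F_r$ extends to
a henselian analytic field. We may assume that $F_r$ is not henselian. Then
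none of $F_0,\dots,F_r$ is, as the sequence \eqref{tower} is constant from
its first henselian member onwards.

If $d_0=0$, then $\tilde F_0=\bar K$, and $F_0$ would be henselian by
Lemma~\ref{hensel}\eqref{h2}. If $d_{j+1}=d_j$, then $\tilde F_{j+1}$ is
algebraic over the henselian field $\widetilde{F_j^h}$, and $F_{j+1}$ would
be henselian for the same reason. Therefore
\[
1\le d_0<d_1<\dots<d_r.
\]
For $n\le2$ we get $\dim F_0\le d_0+1$, and
Theorem~\ref{extend}\eqref{e1} applies. For $n\ge3$ we have $r\ge1$ and
$d_r\ge r+1\ge n-2$. Since $d_r>d_{r-1}=d(F_{r-1}^h)$, Remark~\ref{noinf}
shows that $F_r$ contains a non-zero infinitesimal. So
Theorem~\ref{extend}\eqref{e2} applies.

\step3
Suppose that $a,a'\in X(M)$ satisfy the same quantifier-free formulae of
depth at most $r$. Sending the value at $a$ of each term of depth at most
$r$ to its value at $a'$ defines an analytic embedding of $F_r(a)$. By
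Step~2 and Theorem~\ref{CL}, this embedding preserves all formulae. Thus
$a\in\Sigma(M)$ if, and only if, $a'\in\Sigma(M)$. By the compactness
theorem and the saturation of $M$, the set $\Sigma$ has depth at most
$\delta(n)$.

\step4
It remains to obtain the bound $\delta(k+1)$. Embed $X$ in $R^N$ and let
$\mathcal P=R^{(k+1)N}$ be the set of $R$-linear maps $R^N\to R^{k+1}$.
Consider the subanalytic set $\Theta$ of all
\[
(a,\sigma_0,\dots,\sigma_N,p_0,\dots,p_N)\in
R^N\times\Sigma^{N+1}\times\mathcal P^{N+1}
\]
such that $\sigma_i\ne a$ and $p_i(a-\sigma_i)=0$ for all $i$. For given $a$
and $\sigma_i$, these are $k+1$ independent linear conditions on $p_i$.
Decomposing $\Sigma$ into manifolds, we see that $\Theta$ is a finite union
of manifolds of dimension at most
\[
N+(N+1)\bigl(k+(k+1)(N-1)\bigr)=\dim\mathcal P^{N+1}-1.
\]
By Theorem~\ref{LR}, some $(p_0,\dots,p_N)$ is not in the projection of
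$\Theta$. For this choice, $\Sigma=\bigcap_ip_i^{-1}(p_i(\Sigma))$. Each
$p_i(\Sigma)\subset R^{k+1}$ has depth at most $\delta(k+1)$ by Step~3, and
hence so does $\Sigma$.
\end{proof}

On a smooth surface, the divisions can be removed as well. This recovers, in
every characteristic, the statement on planar sets in \cite{GS}, where a
semianalytic subset of an affinoid subdomain is counted as semianalytic. The
analogues for separated and for overconvergent series are in \cite{LRPlane}
and \cite{SchPlane,Mar}, and we follow the same idea of blowing up points.

\begin{corollary}\label{surface}
Every subanalytic subset of a smooth affinoid surface $X$ is a finite
Boolean combination of semianalytic subsets of rational subdomains of $X$.
\end{corollary}

\begin{proof}
Call $a,a'\in X(M)$ \emph{matched} if they have the same centre $x$ and
induce the same valuation on $\loc_{X,x}$. Two points which are not
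separated by sets of the stated kind are matched. By compactness and
Theorem~\ref{upper}, it suffices to show that matched points satisfy the
same quantifier-free $\anDlang$-formulae. We may assume that $a$ is not a
$K$-point, since otherwise $a'=a$.

We claim that, for $f,g\in\loc_{X,x}$, the points $a$ and $a'$ lift to
matched points on a smooth affinoid surface over $X$, at whose centre the
ideal $(f,g)$ is principal. If it is not principal already, then
$\dim\loc_{X,x}=2$ and $x$ is a $K$-point. Take local coordinates at $x$
with $\norm{\tau_2(a)}\le\norm{\tau_1(a)}\ne0$, and lift $a$ and $a'$ to the
chart $X_1$ of the blowing up with coordinate $T=\tau_2/\tau_1$. The lifts
induce the same valuation on $\loc_{X,x}[T]$. Their centres lie on the
exceptional curve $\aff\scp KT$ and agree on $K[T]$, so they are one point
$x_1$.

Every germ at $x_1$ is a unit times an element of $\loc_{X,x}[T]$. If $x_1$
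is a $K$-point, this follows by dividing out a power of $\tau_1$ and
applying Weierstrass Preparation. If it is not, then $\tau_1$ generates the
maximal ideal. Moreover, the fraction field of the image of $K[T]$ is dense
in the residue field at $x_1$. So each unit has, at both lifts, the absolute
value of one and the same rational function in $T$. Hence the lifts are
matched. The invariant $\ell$ of $(f,g)$ from the proof of
Theorem~\ref{extend} has dropped, and the claim follows by induction.

The claim allows us to represent a quotient $\DD(f,g)$ by a germ. By
induction on terms, the values of finitely many $\DD$-terms at $a$ and $a'$
are therefore the values of the same germs at a pair of matched points. This
proves the corollary.
\end{proof}

In higher dimensions, one may prefer to keep the language $\anDlang$ and to
count quantifiers. Although the depth is unbounded, one quantifier is always
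enough. By the Main Theorem, it can be dispensed with for all subanalytic
subsets of $X$ only if $\dim X\le2$.

\begin{theorem}\label{one}
Every subanalytic subset $\Sigma$ of a reduced affinoid variety $X$ is the
one-to-one projection of a $\DD$-semianalytic subset of $X\times R$.
\end{theorem}

\begin{proof}
Take a quantifier-free $\anHlang$-formula for $\Sigma$. List its subterms
which begin with a henselian function as $s_1,\dots,s_l$, innermost first.
Then $s_i=h_{m_i}(\tau_i(x,s_1,\dots,s_{i-1}))$ for tuples $\tau_i$ of
$\DD$-terms, and $\Sigma$ is defined by $\chi(x,s_1,\dots,s_l)$ for a
quantifier-free $\anDlang$-formula $\chi$. Put
\[
\gamma=s_1+\varpi s_2+\dots+\varpi^{l-1}s_l.
\]
We construct $\DD$-terms $\sigma_i(x,y)$ with
$\sigma_i(x,\gamma(x))=s_i(x)$. Given the previous ones, we can compute from
$x$ and $\gamma(x)$, by $\DD$-terms, the arguments $(P,b)$ of $h_{m_i}$ and
also the element
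\[
\gamma_i=\varpi^{1-i}\Bigl(\gamma-\sum_{j<i}\varpi^{j-1}s_j\Bigr)
\equiv s_i\pmod\varpi.
\]
If $\norm{P(b)}<1=\norm{P'(b)}$, then Lemma~\ref{hensel}\eqref{h1} computes
$s_i$ from $P$ and $\gamma_i$. Otherwise $s_i=0$. The two cases can be
combined in one $\DD$-term, because $c\,\DD(1,c)$ is the characteristic
function of $\norm c=1$. Now the conditions
\[
y=\sum_i\varpi^{i-1}\sigma_i,\qquad
\sigma_i=h_{m_i}(\tau_i(x,\sigma_1,\dots,\sigma_{i-1}))\ \ (i\le l),\qquad
\chi(x,\sigma_1,\dots,\sigma_l)
\]
define the graph of $\gamma$ over $\Sigma$. This set is $\DD$-semianalytic,
since the graphs of the $h_m$ are semianalytic.
\end{proof}

\section{Optimality}\label{s:opt}

To bound the depth of a set from below, we move one of its points off the
set by an analytic embedding.

\begin{definition}[Free Tuples]\label{deffree}
Fix $r\ge1$. By saturation, choose $\xi_2,\dots,\xi_r\in\loc$ whose classes
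in the residue field of $\loc$ are algebraically independent over $\bar K$,
and choose $x\in\loc$ with $\norm x<1=\rnorm x$. Put $\xi_1=1$ and
$x_j=x\xi_j$. A polynomial $\sum c_{i\nu}x^i\xi^\nu$ over $K$ in
$x,\xi_2,\dots,\xi_r$ has absolute value $\max\norm{c_{i\nu}}\norm x^i$.
Hence $\tilde x_1,\dots,\tilde x_r$ are algebraically independent over
$\bar K$. Let $\Omega\subset V$ be the algebraic closure of
$K(x_1,\dots,x_r)$. Its value group is
$\norm{K^\times}\cdot\norm x^{\mathbb Q}$.

For any tuple $e$ in $\loc_\Omega$, the algebra $A_{x_1,\dots,x_r,e}$ has
dimension at most $r$ by Lemma~\ref{dim}. By Lemma~\ref{local}, its ideal of
infinitesimals has height zero. Thus
\begin{equation}\label{none}
A_e\cap\infi=0.
\end{equation}
For a field $K\subset L\subset\Omega$, let $\hat L$ be its closure in
$\kappa$. Let $L\{Y\}\subset\scp{\hat L}Y$ be the ring of all series
$g(e,Y)$, with $g\in\scp R{S,Y}$ and $e$ a tuple in $\loc_L$. Such a series
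can be evaluated at tuples in $\loc$, and the result does not depend on the
choice of $g$ and $e$. Indeed, if $g(e,Y)$ is zero in $\scp{\hat L}Y$, then
by \eqref{none} all coefficients $g_\mu(S)$ of $g$ vanish at $e$. Finitely
many of them generate the ideal of all of them in $\scp KS$, so the
vanishing of the function follows by transfer from $K$.

A tuple $\beta$ in $\hat L$ with $\norm{\beta_i}\le1$ is \emph{free} over
$L$ if $g((\beta-b)/\eps)\ne0$ whenever $g\in L\{Y\}$ is non-zero, $b$ is a
tuple in $L$, and $\eps\in K^\times$ satisfies
$\norm{\beta_i-b_i}\le\norm\eps$ for all $i$.
\end{definition}

\begin{lemma}\label{move}
Let $\beta$ be free over $L$, let $y$ and $y'$ be two tuples in $\loc$ with
image $\beta$ in $\kappa$, and let $t$ be a non-zero infinitesimal. Put
$H=\gen{L(y,t)}$. Then $\tilde H=\tilde L$, and there is an analytic
embedding of $H$ which fixes $L$ and $t$ and sends $y$ to $y'$.
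\end{lemma}

\begin{proof}
No non-zero polynomial over $L$ vanishes at $\beta$. So every non-zero
$Q\in L(Y,T)$ has the form $T^iP_1/P_2$, with polynomials $P_1$ and $P_2$
which do not vanish at $(\beta,0)$, and
\[
\norm{Q(y,t)}=\norm t^i\norm{P_1(\beta,0)/P_2(\beta,0)}=\norm{Q(y',t)}.
\]
Hence $y\mapsto y'$ defines an embedding $\iota$ of the valued field
$L(y,t)$ over $L(t)$. Moreover, $V_{L(y,t)}$ maps into $\hat L$, so that
$\widetilde{L(y,t)}=\tilde L$. It remains to verify \eqref{factor}.

If $Q(y,t)\in\loc$, then $Q$ is defined at $(\beta,0)$ and
$\norm{Q(\beta,0)}\le1$. Let $\eps\in K^\times$ be sufficiently small, and
let $b$ be a tuple in $L$ within $\norm\eps$ of $\beta$. Then
$Q(b,0)\in\loc_L$ and
\[
Q(b+\eps Y,\eps T)=Q(b,0)+\frac{P_3}{1+P_4},\qquad
P_3,P_4\in\varpi\loc_L[Y,T].
\]
This is an element of $L\{Y,T\}$. It follows that the value of a series
$f\in\scp RS$ at finitely many such elements $Q(y,t)$ has the form
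$g((y-b)/\eps,t/\eps)$, with $g\in L\{Y,T\}$, and that the same formula
holds with $y'$ in place of $y$. If $g=0$, then \eqref{factor} holds with
$c=0$. Otherwise $g=T^ig_1$, where $g_1\in L\{Y,T\}$ and $g_1(Y,0)\ne0$. By
freeness, the value of $g_1$ is not infinitesimal. So \eqref{factor} holds
with $c=(t/\eps)^i$.
\end{proof}

\begin{definition}\label{defphi}
Put $N_k=(k!)^2$ and
\[
\psi=\sum_{k\ge1}\varpi^kx^{-N_k}\in\widehat{K(x)}.
\]
Fix an integer $q\ge2$. Iterating the relation $U=1+X\Xi U^q$ gives, for all
$i,k\ge1$, polynomials $p_{ik}$ and $\rho_{ik}$ over $\mathbb Z$ such that
\[
U^i\equiv p_{ik}(X,\Xi)+X^{N_k}\rho_{ik}(X,\Xi,U)\pmod{U-1-X\Xi U^q}.
\]
Put $\phi_0=0$ and $\phi_i=\sum_{k\ge1}\varpi^k\rho_{ik}\in\scp R{X,\Xi,U}$.
Since $\norm x<1$, the equation $u=1+x\xi u^q$ has exactly one solution in
$\loc$ for each $\xi\in\loc$. Let $u_j\in\Omega$ be the solution for
$\xi=\xi_j$, and define elements of $\kappa$ by
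\[
\beta_{ij}=u_j^i\psi-\phi_i(x,\xi_j,u_j).
\]
Then $\beta_{0j}=\psi$ and
$\beta_{ij}=\sum_k\varpi^kx^{-N_k}p_{ik}(x,\xi_j)$ for $i\ge1$. Thus every
$\beta_{ij}$ lies in $\widehat{K(x,\xi_j)}$.
\end{definition}

The $\beta_{ij}$ are tied to $\psi$ by analytic relations which involve
$u_j$. The next result says that no relation among them can be seen before
$u_j$ has been adjoined.

\begin{proposition}\label{free}
Let $K(x,\xi_j)\subset L\subset\Omega$, and suppose that
$\tilde x_jU^q-U+1$ is irreducible over $\tilde L$. Then
$(\beta_{0j},\dots,\beta_{mj})$ is free over $L$ for every $m<q$.
\end{proposition}

\begin{proof}
This is proved in Section~\ref{s:free}.
\end{proof}

The polynomial is irreducible whenever $\tilde L$ is a rational function
field in $\tilde x_j$ over a subfield, because it is linear in $\tilde x_j$
with coprime coefficients. We first apply this in dimension three.

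\begin{theorem}\label{degree}
For every $m\ge1$, there is a subanalytic set in $R^3$, of dimension at most
two, which is not quantifier-free definable in
$\anDlang\cup\{h_1,\dots,h_m\}$. Consequently, no expansion of $\anDlang$ by
finitely many henselian functions and finitely many subanalytic predicates
has Quantifier Elimination.
\end{theorem}

\begin{proof}
Take $r=1$ and a prime $q>m$, and put
\[
\Sigma=\{\,(X,Y,UY-\phi_1(X,1,U)) : X,Y,U\in R,\ U=1+XU^q\,\}.
\]
This is the image of an affinoid surface. Let $y\in\loc$ lift $\psi$, let
$t$ be a non-zero infinitesimal, and put $z=u_1y-\phi_1(x,1,u_1)$. Then
$a=(x,y,z)$ lies in $\Sigma(M)$. By the uniqueness of $u_1$, the point
$a'=(x,y,z+t)$ does not.

Let $L\subset\Omega$ be the smallest extension of $K(x)$ over which every
polynomial of degree at most $m$ splits. Then $\tilde L$ has the same
splitting property. It is a directed union of towers of extensions of degree
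at most $m$ over $\bar K(\tilde x)$. Their degrees are prime to $q$, so
$\tilde xU^q-U+1$ remains irreducible over $\tilde L$. By
Proposition~\ref{free} and Lemma~\ref{move}, the field $H=\gen{L(y,z,t)}$
satisfies $\tilde H=\tilde L$ and has an analytic embedding sending $a$ to
$a'$. By Lemma~\ref{hensel}\eqref{h3}, the ring $\loc_H$ is closed under
$h_1,\dots,h_m$. Hence no quantifier-free formula in the given language
separates $a$ from $a'$.

The last assertion follows because, by Theorem~\ref{CL}, finitely many
subanalytic predicates are quantifier-free definable with finitely many of
the $h_i$.
\end{proof}

To force a greater depth, we conceal the data for each round inside the
infinitesimal errors of the relations from the preceding round. These data
can be read only after the preceding Hensel root has been extracted. The
same $y$ and $t$ serve in all rounds, so each further round costs only one
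dimension.

\begin{theorem}\label{lower}
For every $r\ge2$, there is a map from an affinoid variety of dimension at
most $r+2$ to $R^{r+3}$ whose image has depth at least $r$.
\end{theorem}

\begin{proof}
\step1
Take $q=r+2$. In this step, the letters
$x,y,t,\xi_2,\dots,\xi_{r+1},u_1,\dots,u_r$ denote coordinates on
$R^{2r+3}$, and $\xi_1=1$. Let $Y$ be the subvariety given by
$u_j=1+x\xi_ju_j^q$ for $1\le j\le r$. Define functions $z_{ij}$ on $Y$,
starting from
\[
z_{i,r+2-i}=\xi_{r+2-i}\quad(1\le i\le r),\qquad z_{r+1,2}=1,
\]
by the downward recursion
\begin{equation}\label{rec}
z_{ij}=u_j^iy-\phi_i(x,\xi_j,u_j)+t\,z_{i,j+1}.
\end{equation}
Here $(i,j)$ is either a pair of positive integers with $i+j\le r+1$, or the
pair $(r+1,1)$. Put
\[
\Psi=(x,y,z_{11},\dots,z_{r+1,1})\colon Y\to R^{r+3},\qquad
\Sigma=\Psi(Y_0),
\]
where $Y_0\subset Y$ is given by $\xi_{r+1}=0$. The projection of $Y_0$ to
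the coordinates $x,y,t,\xi_2,\dots,\xi_r$ has finite fibres, so
$\dim Y_0\le r+2$.

\step2
Now give $x,\xi_2,\dots,\xi_r$ and the $u_j$ the values chosen in
\ref{deffree} and \ref{defphi}. Let $y\in\loc$ lift $\psi$, and let $t$ be a
non-zero infinitesimal. Let $a$ and $a'$ be the values of $\Psi$ for
$\xi_{r+1}=0$ and $\xi_{r+1}=1$ respectively. Then $a\in\Sigma(M)$.

On the other hand, $a'$ has only one preimage in $Y(M)$. Indeed, $a'$
determines $x$ and $y$, hence $u_1$, and its last coordinate then determines
$t$. Since $t\ne0$, formula \eqref{rec} determines the $z_{i2}$. One of
these is $\xi_2$, which determines $u_2$ and so the $z_{i3}$. Continuing in
this way, we recover every coordinate, ending with $\xi_{r+1}=1$. Therefore
$a'\notin\Sigma(M)$.

\step3
From now on, evaluate the $z_{ij}$ with $\xi_{r+1}=0$. For $1\le j\le r$,
let $z_j$ be the tuple of those $z_{ij}$ which are defined by \eqref{rec},
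and put
\[
L_j=K(x_1,\dots,x_{j-1})^{\mathrm{alg}}(x_j),\qquad
H_j=\gen{L_j(y,z_j,t)}.
\]
The field $\tilde L_j$ is a rational function field in $\tilde x_j$ over a
subfield. The image of $(y,z_j)$ in $\kappa$ is
$(\beta_{0j},\dots,\beta_{mj})$ for some $m\le r+1<q$. By
Proposition~\ref{free} and Lemma~\ref{move}, we obtain
$\tilde H_j=\tilde L_j$.

Let $j<r$. Since $L_{j+1}$ contains $L_j$, $u_j$ and $\xi_{j+1}$, formula
\eqref{rec} shows that $H_j\subset H_{j+1}$. If $s$ is a Hensel root over
$H_j$, then $\tilde s$ is algebraic over $\tilde L_j$ and so lies in
$\tilde L_{j+1}$. By Lemma~\ref{hensel}\eqref{h3}, we have $s\in H_{j+1}$.
As the coordinates of $a$ lie in $H_1$, it follows, in the notation of
\eqref{tower}, that $F_{r-1}(a)\subset H_r$.

\step4
The tuple $z_r$ consists of $z_{1r}$ alone. By Lemma~\ref{move}, there is an
analytic embedding $\iota$ of $H_r$ which fixes $L_r$, $y$ and $t$, and
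sends $z_{1r}$ to $z_{1r}+t$. This is exactly the effect on $z_{1r}$ of
changing $\xi_{r+1}$ from $0$ to $1$. The elements
$x,\xi_2,\dots,\xi_r,u_1,\dots,u_{r-1}$ lie in $L_r$, so \eqref{rec} gives
$\iota a=a'$.

All terms of depth at most $r-1$ take their values at $a$ in $H_r$, and
$\iota$ preserves the graphs of the $h_m$. By induction on terms, $\iota$
sends these values to the corresponding values at $a'$. Hence no
quantifier-free formula of depth at most $r-1$ separates $a$ from $a'$, and
$\Sigma$ has depth at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Theorem~\ref{upper}. Put $\nu=\min(n,k+1)$. For the lower
bound, we may assume that $\nu\ge3$. There is a subanalytic set
$\Sigma\subset R^\nu$ of dimension at most $\nu-1\le k$ and of depth at
least $\delta(\nu)$. For $\nu=3,4$ it is provided by Theorem~\ref{degree},
and for $\nu\ge5$ by Theorem~\ref{lower} with $r=\nu-3$. As $X$ is reduced,
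it has a smooth point at which its dimension is $n$. This point has a
neighbourhood isomorphic to $R^n$, so there is an injective map of affinoid
varieties $\lambda\colon R^\nu\to X$. The set $\lambda(\Sigma)$ is
subanalytic of dimension at most $k$. Its preimage is $\Sigma$, so its depth
is at least $\delta(\nu)$.
\end{proof}

\section{Analytic Independence of a Lacunary Series}\label{s:free}

It remains to prove Proposition~\ref{free}. We keep the notation of
\ref{deffree} and \ref{defphi}. A convexity estimate will show that $\psi$
satisfies no analytic equation over $\Omega$, and the general case will
follow by restricting an equation to a line.

\begin{lemma}\label{growth}
Let $e$ be a tuple in $\loc_\Omega$. For all sufficiently large integers $N$
the following holds. If $P$ is a polynomial over $R$ and
$\norm{P(e,\varpi x^{-N})}=\norm c\norm x^{-\lambda}$, with $c\in K^\times$
and $\lambda\in\mathbb Q$, then $\norm c\le\norm\varpi^{\lambda/N}$.
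\end{lemma}

\begin{proof}
Let $K_1$ be the closure in $\kappa$ of
$K(\xi_2,\dots,\xi_r)^{\mathrm{alg}}$. It is complete and algebraically
closed, with value group $\norm{K^\times}$. Let $C$ be the smooth projective
curve over $K_1$ with function field $K_1(x,e)\subset\kappa$. The absolute
value $\rnorm{\,\cdot\,}$ is a point of type two of the Berkovich
analytification of $C$, and the valuation $\norm{\,\cdot\,}$ determines a
tangent direction at this point. By the structure theory of analytic curves
\cite{BPR}, this direction is represented by an open annulus. Shrink the
annulus so that $x$ and the non-zero $e_i$ are invertible on it.

Since $\norm x<1=\rnorm x$, the points $\zeta_\rho$ of the skeleton are
parametrized by $\rho=\norm{x(\zeta_\rho)}$ in an interval $(\rho_0,1)$. If
a rational function $g$ satisfies $\norm g=\norm c\norm x^{-\lambda}$, then
$\norm{g(\zeta_\rho)}=\norm c\rho^{-\lambda}$ for $\rho$ near $1$. After
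increasing $\rho_0$, we may therefore assume that
$\norm{e_i(\zeta_\rho)}\le1$ for all $i$ and $\rho$.

Let $N$ be so large that $\rho_1=\norm\varpi^{1/N}>\rho_0$, and put
$g=P(e,\varpi x^{-N})$. Then $\norm{g(\zeta_{\rho_1})}\le1$. Since $g$ is
analytic on the annulus, $\log\norm{g(\zeta_\rho)}$ is a convex function of
$\log\rho$. It lies above the affine function with which it agrees near
$\rho=1$. Hence $\norm c\rho_1^{-\lambda}\le1$.
\end{proof}

For $l\ge1$, write
\[
\psi=\psi_l+\varpi^l\theta_l,\qquad
\psi_l=\sum_{1\le k\le l}\varpi^kx^{-N_k}\in\Omega.
\]
Note that $\rnorm{\theta_l}<1$.

\begin{lemma}\label{lacunary}
No non-zero $g\in\Omega\{Z\}$, in one variable $Z$, vanishes at $\theta_l$.
\end{lemma}

\begin{proof}
Suppose that $g$ vanishes at $\theta_l$ with multiplicity $\mu\ge1$. Let its
first non-zero Taylor coefficient there have absolute value
$\norm c\norm x^{-\lambda}$. Consider the partial sums
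$\theta^{(k)}=\sum_{l<i\le k}\varpi^{i-l}x^{-N_i}$ of $\theta_l$. For large
$k$, the first non-zero Taylor term dominates, and so
\[
\bigl|g(\theta^{(k)})\bigr|
=\norm c\,\norm\varpi^{\mu(k+1-l)}\,\norm x^{-\lambda-\mu N_{k+1}}.
\]
Let $e$ consist of $x$ and the parameters of $g$. Observe that
$\theta^{(k)}$ is a polynomial over $R$ in $x$ and $\varpi x^{-N_k}$.
Truncating the series which defines $g$, we find a polynomial $P$ over $R$
such that $P(e,\varpi x^{-N_k})$ has the displayed absolute value. As
$N_{k+1}/N_k=(k+1)^2$, Lemma~\ref{growth} gives
\[
\norm c\,\norm\varpi^{\mu(k+1-l)}\le\norm\varpi^{\lambda/N_k+\mu(k+1)^2}
\]
for all large $k$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
Write $u=u_j$ and $\beta_i=\beta_{ij}$. Let $b$ and $\eps$ be as in the
definition of freeness, and put $\gamma=(\beta-b)/\eps$. We must show that
the ideal
\[
I=\{\,g\in L\{Y_0,\dots,Y_m\} : g(\gamma)=0\,\}
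\]
is zero. Choose $l$ with $\norm\varpi^l\le\norm\eps$, and consider the line
\[
\Lambda_i(Z)=\frac{u^i(\psi_l+\varpi^lZ)-\phi_i(x,\xi_j,u)-b_i}{\eps}
\qquad(0\le i\le m).
\]
We have $\Lambda(\theta_l)=\gamma$, so both coefficients of $\Lambda_i$ have
absolute value at most one. Writing $\phi_i$ as a polynomial plus $\eps$
times a series over $R$, we see that $\Lambda_i\in\Omega\{Z\}$. For $g\in I$,
the series $g(\Lambda(Z))\in\Omega\{Z\}$ vanishes at $\theta_l$, and hence is
zero by Lemma~\ref{lacunary}. Expanding it around $\theta_l$ gives
\begin{equation}\label{hasse}
\sum_{\alpha_0+\dots+\alpha_m=N}(\partial^{[\alpha]}g)(\gamma)\,
u^{\alpha_1+2\alpha_2+\dots+m\alpha_m}=0\qquad(g\in I,\ N\ge1),
\end{equation}
where the $\partial^{[\alpha]}$ are the Hasse derivatives. These operators
preserve $L\{Y\}$, and the values $(\partial^{[\alpha]}g)(\gamma)$ lie in
$\hat L$.

The polynomial $x_jU^q-U+1$ is irreducible over $\hat L$, because its
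reduction is irreducible of the same degree. Its derivative is non-zero, so
$u$ is separable of degree $q>m$ over $\hat L$. Therefore \eqref{hasse} with
$N=1$ shows that $I$ is stable under all first order derivatives. In
characteristic zero, it is then stable under every $\partial^{[\alpha]}$.

The same holds in characteristic $p>0$. Let $N$ be a power of $p$, and
assume inductively that $I$ is stable under the $\partial_i^{[N']}$ for all
smaller powers $N'$ of $p$. Every $\partial^{[\alpha]}$ with all
$\alpha_i<N$ is a non-zero constant times a composition of these operators.
So \eqref{hasse} reduces to
\[
\sum_{i=0}^m(\partial_i^{[N]}g)(\gamma)\,u^{iN}=0.
\]
By separability, $u^N$ also has degree $q$ over $\hat L$. Hence $I$ is
stable under the $\partial_i^{[N]}$, which completes the induction.

In every characteristic, all Taylor coefficients at $\gamma$ of an element
of $I$ therefore vanish. Hence $I=0$.
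\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of
non-Archimedean analytic curves}, Tropical and non-Archimedean geometry,
Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean
analysis}, Springer, 1984.

\bibitem{CL} R.~Cluckers and L.~Lipshitz, \emph{Strictly convergent analytic
structures}, J. Eur. Math. Soc. \textbf{19} (2017), 107--149.

\bibitem{DvdD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real
subanalytic sets}, Ann. of Math. \textbf{128} (1988), 79--138.

\bibitem{Du1} A.~Ducros, \emph{D\'evisser, d\'ecouper, \'eclater et aplatir
les espaces de Berkovich}, Compos. Math. \textbf{157} (2021), 236--302.

\bibitem{Du2} A.~Ducros, \emph{Utilisation de l'aplatissement en
g\'eom\'etrie de Berkovich}, arXiv:2304.02415.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer,
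2005.

\bibitem{FF} M.~Ferreira--Filoramo, \emph{Raynaud and Gruson's flattening
techniques in Berkovich geometry}, arXiv:2611.28042.

\bibitem{GS} T.~S.~Gardener and H.~Schoutens, \emph{Flattening and
subanalytic sets in rigid analytic geometry}, Proc. London Math. Soc.
\textbf{83} (2001), 681--707; arXiv:math/0012049.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Hu} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties
and adic spaces}, Vieweg, 1996.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals,
rings, and modules}, Cambridge University Press, 2006.

\bibitem{Ki} R.~Kiehl, \emph{Ausgezeichnete Ringe in der nichtarchimedischen
analytischen Geometrie}, J. Reine Angew. Math. \textbf{234} (1969), 89--98.

\bibitem{Lipman} J.~Lipman, \emph{Desingularization of two-dimensional
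schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{Lip} L.~Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math.
\textbf{115} (1993), 77--108.

\bibitem{LRPlane} L.~Lipshitz and Z.~Robinson, \emph{Rigid subanalytic
subsets of the line and the plane}, Amer. J. Math. \textbf{118} (1996),
493--527.

\bibitem{LRDim} L.~Lipshitz and Z.~Robinson, \emph{Dimension theory and
smooth stratification of rigid subanalytic sets}, Logic Colloquium '98,
Lect. Notes Log. \textbf{13} (2000), 302--315.

\bibitem{LRAst} L.~Lipshitz and Z.~Robinson, \emph{Rings of separated power
series and quasi-affinoid geometry}, Ast\'erisque \textbf{264} (2000).

\bibitem{LRFlat} L.~Lipshitz and Z.~Robinson, \emph{Flattening and analytic
continuation of affinoid morphisms: remarks on a paper of Gardener and
Schoutens}, Proc. London Math. Soc. \textbf{91} (2005), 443--458.

\bibitem{Mar} F.~Martin, \emph{Overconvergent subanalytic subsets in the
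framework of Berkovich spaces}, J. Eur. Math. Soc. \textbf{18} (2016),
2405--2457.

\bibitem{Sch} H.~Schoutens, \emph{Rigid subanalytic sets}, Compositio Math.
\textbf{94} (1994), 269--295.

\bibitem{SchPlane} H.~Schoutens, \emph{Rigid subanalytic sets in the plane},
J. Algebra \textbf{170} (1994), 266--276.

\end{thebibliography}

\end{document}
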